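\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\begin{document}

\title[The Infinite Matrix Chain]
{Asymptotics of the Partition Function of the Infinite Matrix Chain
and the Kosterlitz--Thouless Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large $N$ free energy and the phase diagram of the
infinite chain of coupled Hermitian matrices, for a class of even
double-well potentials that includes the quartic one, at all couplings.
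Let $a$ be the second derivative of the one-site potential at the
origin, in units of the coupling. We prove (1) a representation of the
free energy and the eigenvalue density through a nonlinear difference
equation; (2) for $a<-2$, the existence of three phases, separated by two
third order transitions; (3) for $-2\le a<2$, the existence of a single
transition, with the logarithmic singularity of the $c=1$ string and
the critical densities predicted by Gross--Klebanov and Matytsin--Zaugg;
(4) an essential singularity at the Kosterlitz--Thouless point $a=-2$:
if $a=-2\cosh\nu$, the middle phase has width of order
$\nu^{-1}e^{-\pi^2/\nu}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the partition function of a chain of $L$ Hermitian
$n\times n$ matrices,
\begin{equation}\label{Z}
Z_{n,L}=\int \exp\Big\{-N\Tr\Big[\sum_{j=1}^LU(M_j)
+\frac12\sum_{j=1}^{L-1}(M_{j+1}-M_j)^2\Big]\Big\}\,dM_1\cdots dM_L,
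\end{equation}
where $dM$ is normalized by $\int e^{-N\Tr M^2/2}dM=1$. Put
$V(x)=U(x)+x^2$. Away from the ends of the chain the exponent is
$-N\sum_j\Tr[V(M_j)-M_jM_{j+1}]$. We make the following assumption
throughout.

\medskip
{\it Hypothesis D.} $V(x)=\frac a2x^2+V_1(x)$, where $a<2$ and $V_1$ is
an even polynomial such that $V_1(x)=O(x^4)$ at $0$ and
$(V_1'(x)/x)'>0$ for $x>0$.
\medskip

Then $U$ is a double well, with minima at two points $\pm x_0$. The basic
example is $V_1=x^4/4$. We fix $V_1$, treat $a$ as a parameter, and study
the free energy per site,
\begin{equation}\label{F}
F(t)=-\lim_{N\to\infty,\ n/N\to t}\ \frac1{N^2}\,
\lim_{L\to\infty}\frac1L\ln Z_{n,L},\qquad t>0,
\end{equation}
and the limiting mean eigenvalue density $\rho_t$, of mass $t$, of a
matrix deep inside the chain.

For the quartic potential and $a\to-\infty$, the chain decouples, after a
rescaling, into copies of the one-matrix model. There two cuts merge in a
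third order transition, whose fine structure was found by Bleher and Its
\cite{BI}. In the limit $a\to2$ one obtains matrix quantum mechanics
\cite{BIPZ}, where the singularity is logarithmic \cite{KM}. We describe
what happens in between. The results are these.
\begin{enumerate}
\item For every $t$, with at most one exception, the model is solved by
a solution of
\[
x(s+i)+x(s-i)=V'(x(s))
\]
whose square is entire and has a real period $2\ell$. Namely,
\[
F''(t)=\frac{\pi}{2\ell},\qquad
\rho_t(\pm x(s))=\frac1\pi\Im x(s+i),\quad 0\le s\le\ell .
\]
\item If $a<-2$, then $F$ has exactly two singular points $t_1<t_2$. Both
are third order transitions, and $F$ continues analytically through each
of them from either side. The two cuts merge at $t_2$, where the density
vanishes quadratically (Theorem \ref{weak}).
\item If $a=2\cos\kappa$, $0<\kappa\le\pi$, then $F$ has exactly one
singular point $t_c$, and
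\[
F''(t)\sim\frac{\pi\kappa}{\ln(1/|t-t_c|)},\qquad t\to t_c .
\]
As $X\to0$, the density $\rho_{t_c}(X)$ is asymptotic to
$\pi^{-1}|X|\sin\kappa$ if $a>-2$, and to $|X|/\ln(1/|X|)$ if $a=-2$
(Theorem \ref{strong}).
\item If $a=-2\cosh\nu$ and $\nu\downarrow0$, then $t_1$ and $t_2$ tend to
$t_c(-2)$, and $t_2-t_1$ lies between two positive multiples of
$\nu^{-1}e^{-\pi^2/\nu}$ (Theorem \ref{KT}).
\end{enumerate}

The infinite chain describes a string on a discretized line. In 1990
Gross and Klebanov \cite{GK} and Parisi \cite{Par} argued that its
critical behavior is that of the continuum line ($c=1$) when the lattice
spacing is small. In \cite{GK} the breakdown of this behavior at a finite
spacing was interpreted as a Kosterlitz--Thouless transition. Matytsin
and Zaugg \cite{MZ1,MZ2} studied the quartic double-well chain, with
$a=2-4\epsilon^2$ in their notation. From formal expansions of the saddle
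point equation they predicted the laws $|X|$, $|X|/\ln(1/|X|)$ and $X^2$
for the critical density, and they tested their expansions on a special
exactly solvable potential; see also Paniak \cite{Pan}. Results (2) and
(3) prove these predictions. To our knowledge, no rigorous analysis of
the transition was available for a polynomial double-well potential.

The phase diagram in \cite{MZ1} has two phases for every $a$. It is
observed there, however, that for $a<-2$ a density interpolating between
neighboring matrices is positive at the origin when the cuts merge, and
this is related to the Douglas--Kazakov transition. Our point $t_1$ is
where that density becomes positive. We are not aware of an earlier
statement of the second singularity of $F$, or of result (4).

In the one-matrix model the expansion of the free energy in regular
phases, the order of the transitions and the universality of the merging
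point are understood \cite{BI,BG,MOR,CK}. Result (2) carries the
one-sided analyticity of \cite{BI} over to the chain, and result (3) shows
that it fails when $a\ge-2$. For the two-matrix model with a quartic
potential, phase diagrams were obtained from vector equilibrium problems
\cite{DKM}. For finite chains Guionnet \cite{Gui} proved a variational
formula for the free energy. The spectral curve of a finite chain is
algebraic \cite{Eyn}, with a degree that grows exponentially with $L$.

We start from the asymptotics of spherical integrals due to Matytsin
\cite{Mat}, Guionnet and Zeitouni \cite{GZ}, and Guionnet \cite{Gui}. Our
difference equation is a parametrized form of the functional equation of
\cite{MZ1}. The description of a minimizer by complex characteristics and
their real envelopes is familiar from \cite{Mat,KO}. Two facts make a
global analysis possible without an explicit solution. First, the
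quotient $x(s-i)/x(s)$ maps a rectangle into a half-plane, and this
excludes all degenerations at finite period except two. Second, the
Casoratian of the linearized equation is an entire elliptic function,
hence a constant, and this lets us continue solutions in the parameters.
We treat only the leading order in $N$. The double scaling limits are not
considered.

Section \ref{s2} reduces \eqref{F} to a convex minimization problem.
Section \ref{s3} introduces the relevant solutions of the difference
equation, and Section \ref{s4} shows that each of them gives the
minimizer. Their deformations are studied in Section \ref{s5}. In Section
\ref{s6} we construct the solutions and prove result (2). Results (3) and
(4) are proved in Sections \ref{s7} and \ref{s8}. The Appendix contains
the analysis of solutions with a long period.

\section{The Free Energy as a Minimum over Flows}\label{s2}

Let $T$ be the positive trace class operator on $L^2(\R)$ with kernel
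\[
T(x,y)=\sqrt{N/2\pi}\,\exp\big\{-\tfrac N2[U(x)+(x-y)^2+U(y)]\big\}.
\]
Denote its eigenvalues by $\lambda_0\ge\lambda_1\ge\dots$ and its
orthonormal eigenfunctions by $\psi_k$. The transfer operator of
\eqref{Z} has a positive kernel, so its top eigenfunction is unique,
positive and invariant under conjugation. By the
Harish-Chandra--Itzykson--Zuber formula, multiplication by the
Vandermonde determinant $\Delta$ identifies its restriction to invariant
functions with the exterior power $\wedge^nT$. Hence
\begin{equation}\label{FnN}
F_{n,N}:=-\frac1{N^2}\lim_{L\to\infty}\frac{\ln Z_{n,L}}L
=-\frac1{N^2}\sum_{k<n}\ln\lambda_k ,
\end{equation}
and the mean eigenvalue measure of a matrix far from the ends, normalized
to mass $n/N$, is $\mu_{n,N}=N^{-1}\sum_{k<n}\psi_k^2\,dx$.

A {\it flow} from $\mu_0$ to $\mu_1$ is a pair of functions $\rho\ge0$,
$m$ of $(X,\tau)\in\R\times(0,1)$ such that
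$\partial_\tau\rho+\partial_Xm=0$ weakly, and $\rho(X,\tau)\,dX$ has the weak
limits $\mu_0$, $\mu_1$ at $\tau=0,1$. Set
\[
S(\rho,m)=\iint\Big(\frac{m^2}{2\rho}+\frac{\pi^2}6\rho^3\Big)dX\,d\tau,
\qquad \Sigma(\mu)=\iint\ln|x-y|\,d\mu(x)\,d\mu(y).
\]
We quote the following theorem, rescaled from mass $1$ to mass $t$ and
written in determinantal form.

\begin{theo}[\cite{GZ}, {\cite[Section 2]{Gui}}; see also \cite{BGH}]\label{GZ}
Let $n/N\to t$. Let $x_i,y_i$, $1\le i\le n$, lie in a fixed compact
interval, with $N^{-1}\sum\delta_{x_i}\to\mu_0$ and
$N^{-1}\sum\delta_{y_i}\to\mu_1$. Then
\[
\frac1{N^2}\ln\frac{\det[e^{-N(x_i-y_j)^2/2}]}{\Delta(x)\Delta(y)}
\to J(\mu_0,\mu_1),
\]
where $J$ is weakly continuous. If $\Sigma(\mu_0)$ and $\Sigma(\mu_1)$ are
finite, then $-J-\frac12\Sigma(\mu_0)-\frac12\Sigma(\mu_1)$ is the minimum
of $S$ over the flows from $\mu_0$ to $\mu_1$.
\end{theo}

For a flow from $\mu$ to itself put
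$\mathcal A(\rho,m)=S(\rho,m)+\int U\,d\mu$.

\begin{prop}\label{var}
The limit \eqref{F} exists. It is the minimum of $\mathcal A$ over the
flows from $\mu$ to $\mu$, where $\mu$ has compact support, mass $t$ and
finite $\Sigma(\mu)$. The function $F$ is convex in $t$ and concave in
$a$, and $F(t)/t^2\to\infty$ as $t\to\infty$. If the minimizing measure
$\mu$ is unique, then $\mu_{n,N}\to\mu$ weakly.
\end{prop}

\begin{proof}
Let $T^{(R)}$ be the compression of $T$ to $[-R,R]$, put
$P=\wedge^nT^{(R)}$, and let $F_R(t)$ be the minimum in the statement,
restricted to measures on $[-R,R]$. Theorem \ref{GZ} and the Laplace
principle for the weight $\Delta^2$ \cite{BAG} give
\[
N^{-2}\ln\Tr P\to-F_R(t),\qquad \liminf N^{-2}\ln\Tr P^2\ge-2F_R(t).
\]
For the second relation one keeps only the pairs $\mu_0=\mu_1$. Since
$\Tr P^2/\Tr P\le\|P\|\le\Tr P$, we get $N^{-2}\ln\|P\|\to-F_R(t)$.

Apply this with $R=1$ and $2n$ in place of $n$. As
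$\|T\|\le e^{-NU(x_0)}$, the first $n$ eigenvalues of $T^{(1)}$ exceed
$e^{-CN}$. By the min-max principle the same holds for all $T^{(R)}$,
$R\ge1$, with the same $C$. On the other hand,
$\|T-T^{(R)}\|\le2e^{-N(U(R)+U(x_0))/2}$ for $R\ge x_0$. For large $R$ the
first $n$ eigenvalues of $T$ and $T^{(R)}$ thus agree up to exponentially
small relative errors. So $F_{n,N}\to F_R(t)$ for all large $R$.

Convexity in $t$ follows from \eqref{FnN}, and concavity in $U$ from
H\"older's inequality in \eqref{Z}. For any $\eta>0$ we have
$U\ge(\cosh\eta-1)x^2-C_\eta$. For the potential $(\cosh\eta-1)x^2$
Mehler's formula gives $\lambda_k=e^{-\eta(k+1/2)}$. Hence
$F(t)\ge\eta t^2/2-C_\eta t$.

Finally, replace $U$ by $U+\epsilon\varphi$ with $\varphi$ bounded and
continuous. Then $F_{n,N}$ is concave in $\epsilon$, with derivative
$\int\varphi\,d\mu_{n,N}$ at $0$. Its limit is the minimum, over a compact
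set of measures, of a lower semicontinuous function plus
$\epsilon\int\varphi\,d\mu$. If the minimizer at $\epsilon=0$ is unique, the
limit is differentiable there, and the derivatives converge.
\end{proof}

We write $\mu_t$ for the limit of $\mu_{n,N}$. The measures $\mu_{n,N}$
increase with $n$. Therefore, once $\mu_t$ exists for a dense set of $t$,
it exists for all $t$ and is continuous in total variation.

\section{The Difference Equation and Its Positivity Properties}\label{s3}

Write $V'(x)=x\,q(x^2)$, so that $q(0)=a$ and $q'>0$ on $(0,\infty)$. For
$\ell>0$ let
\[
\Pi=\{0<\Re s<\ell,\ 0<\Im s<1\}.
\]
We call $(x,\ell)$ a {\it profile} if $x$ is holomorphic in the vertical
strip $0<\Re s<2\ell$, satisfies
\begin{equation}\label{eq}
x(s+i)+x(s-i)=V'(x(s))
\end{equation}
there, and has the following properties:
\begin{enumerate}
\item[(P1)] $x(2\ell-s)=x(s)$, and $w=x^2$ extends to an even entire
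function;
\item[(P2)] $x>0$ on $(0,\ell]$, and $\Im x>0$ in $\Pi$;
\item[(P3)] $\Re x(i/2)\ge0$.
\end{enumerate}
By (P1), $x$ extends continuously to the imaginary axis, so (P3) makes
sense. We use the notation
\begin{gather*}
z_0(s)=x(s),\quad z_1(s)=x(s-i),\quad f=z_1-z_0,\quad r=z_1/z_0,\\
\alpha(\sigma)=x(i\sigma),\quad \beta(\sigma)=x(\ell+i\sigma),\quad b=x(\ell),
\end{gather*}
and $y(s)=\Im x(s+i)$ for real $s$. The function $\beta$ is real, and each
value of $\alpha$ is real or purely imaginary. The reflection
$s\mapsto\bar s+i$ of $\Pi$ exchanges $z_0$ and $\bar z_1$. In particular
$\Im z_1<0$ in $\Pi$. For real $s$, equation \eqref{eq} says that
\begin{equation}\label{real}
z_1=\tfrac12V'(x)-iy,\qquad r=\tfrac12q(x^2)-iy/x .
\end{equation}

We shall often use an elementary {\it boundary principle}. Let $\varphi$
be holomorphic near $s_0\in\partial\Pi$, with $\varphi(s_0)$ real and
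$\Im\varphi\ne0$ in $\Pi$. Then the zero of $\varphi-\varphi(s_0)$ at $s_0$ is
simple if $s_0$ is not a corner, and has order at most two if it is. For
example, $\beta'>0$ on $(0,1)$, and $\alpha'<0$ on any open subinterval of
$(0,1)$ where $\alpha$ is real.

\begin{lem}\label{types}
The function $r$ is meromorphic in $\C$, has period $2\ell$, and is real
on the vertical sides of $\Pi$. Every profile has one of three types.
\begin{enumerate}
\item[I.] $x$ is entire and even, and $\alpha>0$ on $[0,\frac12)$.
\item[II.] For some $\sigma_0\in(0,\frac12)$, the function $\alpha$ is
positive on $[0,\sigma_0)$, lies in $i(0,\infty)$ on
$(\sigma_0,1-\sigma_0)$, and is negative on $(1-\sigma_0,1]$. The zeros of
$w$ at $i\sigma_0$ and $i(1-\sigma_0)$ are simple.
\item[III.] $x$ is entire and odd, and $\alpha\in i(0,\infty)$ on $(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Squaring $x(s+i)=q(w)z_0-z_1$ gives
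\[
2q(w)\,w\,r=q(w)^2w+w(s-i)-w(s+i),
\]
which proves the first claim. On the left side of $\Pi$ the argument of
$x$ takes the values $0$, $\pi/2$, $\pi$. When we move upwards past a zero
of $w$ of order $k$, it increases by $k\pi/2$. So it equals $\pi/2$ on an
interval. This interval is symmetric under $\sigma\mapsto1-\sigma$, because
$r(i\sigma)=\overline{\alpha(1-\sigma)}/\alpha(\sigma)$ is real. If it is empty,
or all of $(0,1)$, then by \eqref{eq} $x$ is real, respectively imaginary,
on the whole imaginary axis. Reflection and (P3) then give type I or III.
The remaining case is type II.
\end{proof}

A profile is {\it critical} if it has type I and $x(i/2)=0$, or type III
and $x(i)=0$. We put $s_*=i/2$ in the first case and $s_*=0$ in the second.

\begin{prop}\label{pos}
Every profile has the following properties.
\begin{enumerate}
\item[(a)] $x'>0$ on $(0,\ell)$ and $x''(\ell)<0$. Also $x''(0)>0$ in types
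I and II, and $x'(0)>0$ in type III.
\item[(b)] $\Im r<0$ in $\Pi$. For $0<\sigma\le\frac12$ we have
$\partial_\sigma r(i\sigma)>0$ and $\partial_\sigma r(\ell+i\sigma)<0$.
\item[(c)] $y>0$ on $(0,\ell)$ and $y'(\ell)<0$. Also $y'(0)>0$ in types I
and II, and $y''(0)>0$ for a critical profile of type III.
\item[(d)] $b>x_0$, and $x(0)<x_0$ in type I. Critical profiles and
profiles of type II occur only for $a<-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from the boundary principle and parity.

The function $\arg z_1-\arg z_0$ is harmonic in $\Pi$, with values in
$(-2\pi,0)$. At all but finitely many boundary points, either one of
$z_0,z_1$ is positive or both are imaginary. The boundary values are
therefore at least $-\pi$, and they vanish on the right side. The maximum
principle gives $\Im r<0$. By Lemma \ref{types}, $r$ has no poles on the
vertical sides for $0<\sigma\le\frac12$, so the rest of (b) follows from the
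boundary principle.

Clearly $y\ge0$. If $y(s_0)=0$ with $0<s_0<\ell$, then $y'(s_0)=0$. By
\eqref{real} and (a), $r(s_0)$ is real and $r'(s_0)>0$, which contradicts
(b). If $y'(\ell)=0$, then $y=O((s-\ell)^3)$, since $y$ is odd about $\ell$.
Hence $r-r(\ell)\sim c(s-\ell)^2$ with $c<0$, and again $\Im r>0$ somewhere
in $\Pi$. At $s=0$ in types I and II the argument is the same, with $c>0$.
For a critical profile of type III, $y$ is even and $y(0)=0$. If
$y''(0)=0$, then $r=a/2+cs^2+O(s^3)$ with $c\ge0$. The case $c>0$
contradicts (b), and the case $c=0$ contradicts the boundary principle.

Next, $U'(b)=2(\beta(1)-\beta(0))>0$, and in type I,
$U'(x(0))=2(\alpha(1)-\alpha(0))<0$. If the profile is critical or has type
II, then $r(i/2)=-1$ and $r(0)=\frac12q(x(0)^2)$. By (b),
$a/2\le r(0)<-1$.
\end{proof}

For $0<\tau<1$ put $X_\tau=(1-\tau)z_0+\tau z_1$. For $s\in\Pi$ there is
exactly one $\tau$ for which $X_\tau(s)$ is real. This value and the
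corresponding value of $X_\tau$ are
\begin{equation}\label{Psi}
\tau(s)=\frac{\Im z_0}{\Im(z_0-z_1)},\qquad
X(s)=\frac{-|z_0|^2\Im r}{\Im(z_0-z_1)}>0 .
\end{equation}

\begin{lem}\label{count}
Let $X>0$ and $0<\tau<1$. Then $X_\tau-X$ has at most one zero in $\Pi$,
counted with multiplicity, and its zeros on the open vertical sides have
order at most two. Moreover, $z_0'$ and $z_1'$ have no common zero at the
points of $\overline\Pi$ where they are holomorphic.
\end{lem}

\begin{proof}
Let $X'>0$ differ from the values of $X_\tau$ at the corners. Consider the
horizontal ray going to the right from $X'+i\epsilon$. The images of the
bottom and of the vertical sides do not meet it: they lie in the closed
lower half-plane or on the imaginary axis. The image of the top side lies,
apart from its end-points, in the open upper half-plane. For small
$\epsilon>0$ its intersection number with the ray is therefore $0$ or
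$\pm1$. By the argument principle $X'+i\epsilon$ has at most one preimage
in $\Pi$. The same holds for $X'-i\epsilon$. If either assertion about the
zeros failed, all points of an upper or a lower half-disc centered at $X$
would have two preimages.

A common zero $s\in\Pi$ of $z_0'$ and $z_1'$ would be a multiple zero of
$X_{\tau(s)}-X(s)$. On the imaginary part of the left side it would be a
zero of $r'$. On the rest of the boundary it is excluded by the boundary
principle and Proposition \ref{pos}(a),(c).
\end{proof}

To a profile we attach the even measure $\mu$ whose density at $\pm x(s)$,
$0\le s\le\ell$, is $y(s)/\pi$. By Proposition \ref{pos} this density
vanishes like a square root at the end-points of its support. The
{\it mass} and the {\it energy} of the profile are
\begin{align}
t&=\frac2\pi\int_0^\ell y\,x'\,ds,\label{t}\\
E&=U(x(s))+2\Re\Big[\frac14f\big(s+\tfrac i2\big)^2
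+\int_s^{s+i/2}f\,dz_0\Big],\qquad 0<s\le\ell .\label{E}
\end{align}
For real $s$ we have $2\Re f(s)=U'(x(s))$, while at $s+i/2$ the function
$f$ is imaginary and $z_0+f/2$ is real. So under a variation $\dot x$ that
is real on the real axis the boundary terms cancel, and
\begin{equation}\label{dE}
\dot E=2\Re\int_s^{s+i/2}W(u)\,du,\qquad W=\dot z_1z_0'-z_1'\dot z_0 .
\end{equation}
Taking $\dot x=x'$, we see that \eqref{E} does not depend on $s$. Taking
$s=\ell$ in \eqref{E}, we get
\begin{equation}\label{Eb}
E=U(b)+2\int_0^{1/2}\big(\beta(1-\sigma)-\beta(\sigma)\big)\,d\beta(\sigma)
>U(b)>E_0:=U(x_0).
\end{equation}

\section{The Minimizing Flow of a Profile}\label{s4}

\begin{theo}\label{min}
Consider a noncritical profile with measure $\mu$, mass $t$ and energy
$E$. There is a continuous flow $(\rho,m)$ from $\mu$ to $\mu$, supported
in $|X|\le\beta(\frac12)$, such that
\begin{equation}\label{calib}
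\mathcal A(\tilde\rho,\tilde m)-E\tilde t\ \ge\ \mathcal A(\rho,m)-Et
+\frac{\pi^2}6\iint|\tilde\rho-\rho|^3
\end{equation}
for every flow from a compactly supported measure of mass $\tilde t$ to
itself. In particular $\mu_t=\mu$, and $E$ is a subgradient of $F$ at $t$.
The profile has type I if and only if $\rho(0,\frac12)=0$, and type III if
and only if $\rho(0,0)>0$. In type I, $E\le0$.
\end{theo}

\begin{proof}
{\it Step 1. The region where $\rho>0$.} By Lemma \ref{count}, the map
$\Psi(s)=(X(s),\tau(s))$ is a diffeomorphism of $\Pi$ onto a domain
$\Omega\subset\{X>0\}$. It turns $s\mapsto\bar s+i$ into $\tau\mapsto1-\tau$.

The map extends continuously to $\overline\Pi$. This is clear where
$\Im(z_0-z_1)\ne0$. On the real parts of the vertical sides, corners
included, we divide the numerator and the denominator of $\tau(s)$ by the
distance to the side. With $\gamma=\alpha$ or $\beta$, this gives the
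boundary values
\[
\tau(\sigma)=\frac{\gamma'(\sigma)}{D(\sigma)},\qquad
X(\sigma)=-\frac{\gamma(\sigma)^2\,\partial_\sigma r}{D(\sigma)},\qquad
D(\sigma)=\gamma'(\sigma)+\gamma'(1-\sigma)\ne0 .
\]
Near the branch point $i\sigma_0$ in type II, where $w'\ne0$, continuity
follows from the identity
\[
\frac{\Im z_1}{\Im z_0}=\Re r+2(\Re z_0)^2\,\frac{\Im r}{\Im w}.
\]

The bottom side is mapped onto $[x(0),b]\times\{0\}$. We claim that $\tau$
increases strictly along both vertical sides. By symmetry it suffices to
consider $0<\sigma\le\frac12$. On the imaginary part of the left side,
$X=0$ and $\tau=1/(1-r)$, which increases by Proposition \ref{pos}(b). On
the real parts, $X(\sigma)>0$ by the same proposition, and for fixed $\tau$,
\begin{equation}\label{env}
\partial_\sigma\big[(1-\tau)\gamma(\sigma)+\tau\gamma(1-\sigma)\big]
=D(\sigma)\,(\tau(\sigma)-\tau).
\end{equation}
A zero of $\tau'(\sigma)$ would thus give a triple zero of some $X_\tau-X$,
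contrary to Lemma \ref{count}. As $\tau(0)=0$, the claim follows. Each
horizontal section of $\Omega$ is nonempty, bounded and open, with boundary
in the images of the two vertical sides. So $\Omega$ is the domain between
these images, and $\Psi$ is a homeomorphism of the closures.

{\it Step 2. A global solution of the Burgers equation.} We define a
function $f(X,\tau)$ for $X\ge0$, $0\le\tau\le\frac12$. On $\overline\Omega$
let it be $(z_1-z_0)\circ\Psi^{-1}$. Next consider the segments from
$(\gamma(\sigma),0)$ to $(X(\sigma),\tau(\sigma))$. We take
$0\le\sigma\le\frac12$ for $\gamma=\beta$, and for $\gamma=\alpha$ in type I. We
take $0\le\sigma\le\sigma_0$ for $\gamma=\alpha$ in type II. By \eqref{env},
each of these families fills a wedge adjacent to $\Omega$ exactly once. Its
last segment is vertical, and in type II the last inner segment lies on
the axis $X=0$. On each segment let $f$ be the slope
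$dX/d\tau=\gamma(1-\sigma)-\gamma(\sigma)$. Elsewhere put $f=0$.

Then $f$ is continuous, and $\Re f=0$ on $X=0$ and on $\tau=\frac12$. Extend
it to $\R\times[0,1]$ by
$f(-X,\tau)=f(X,1-\tau)=-\overline{f(X,\tau)}$. In $\Omega$ and in the wedges
we have $X=z_0+\tau f$, with $z_0$ and $f$ functions of one parameter.
Hence $\partial_\tau f+f\partial_Xf=0$ off finitely many rectifiable curves.
Since $f$ is continuous, there is $\Phi\in C^1$ with
\[
d\Phi=f\,dX-\tfrac12f^2\,d\tau .
\]
Write $f=v-i\pi\rho$ and $m=\rho v$. The imaginary part of this relation
shows that $(\rho,m)$ is a flow from $\mu$ to $\mu$. Normalize
$\phi=\Re\Phi$ by $\phi(X,\frac12)=0$. Then $\phi$ has compact support, and
\[
\partial_X\phi=v,\qquad 2\partial_\tau\phi+v^2=\pi^2\rho^2,\qquad
\phi(X,1)=-\phi(X,0).
\]

{\it Step 3. The effective potential.} Let $G(X)=U(X)-2\phi(X,0)$. In
$\Omega$ we have $d\Phi=f\,dz_0+d(\tau f^2/2)$. Integration from $s$ to
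$s+i/2$ and \eqref{E} show that $G=E$ on the support of $\mu$. At the foot
$X=\gamma(\sigma)$ of a segment,
\[
G'(X)=V'(X)-2\gamma(1-\sigma)=X\,[q(X^2)-2r].
\]
The bracket vanishes at $\sigma=0$. By Proposition \ref{pos}(b) it increases
with $\sigma$ for $\gamma=\beta$ and decreases for $\gamma=\alpha$. Outside the
wedges and the support, $G=U$. Together with Proposition \ref{pos}(d), this
shows that $G$ increases on $[b,\infty)$ and decreases on $[0,x(0)]$. Thus
$G\ge E$ everywhere. In type I we get $E\le G(0)=0$.

{\it Step 4. Comparison.} Pointwise,
\[
\frac{\tilde m^2}{2\tilde\rho}+\frac{\pi^2}6\tilde\rho^3\ \ge\
\tilde m\,\partial_X\phi+\tilde\rho\,\partial_\tau\phi-\frac{\pi^2}3\rho^3
+\frac{\pi^2}6(\tilde\rho-\rho)^2(\tilde\rho+2\rho),
\]
with equality for $(\rho,m)$. For a flow from $\tilde\mu$ to itself, the
first two terms on the right integrate to $-2\int\phi(X,0)\,d\tilde\mu$.
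Adding $\int U\,d\tilde\mu$ and using Step 3, we obtain \eqref{calib}. The
remaining statements follow from Proposition \ref{var} and the
construction of $\rho$.
\end{proof}

\section{Deformation Equations}\label{s5}

We place the profiles in three classes of solutions. Let $\mathcal K$ be
the operator on periodic functions that multiplies $e^{iks}$ by
$(2\cosh k)^{-1}$. It inverts the left side of \eqref{eq}, and it widens a
horizontal strip of holomorphy by $1$ on each side.

Classes I and III consist of the real solutions of $x=\mathcal KV'(x)$ that
are even about $\ell$ and, respectively, even or odd about $0$. Iteration
shows that they are entire.

To define class II, let $\wp$ be the Weierstrass function with periods
$2\ell$ and $i$, and put
\[
\Theta(s)=\wp(s-\ell)-\wp(\ell)+c,\qquad c_*=\wp(\ell)-\wp(\ell+i/2)>0 .
\]
For $0\le c\le c_*$ the zeros of $\Theta$, modulo periods, are
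$\pm i\sigma_0$, where $\sigma_0$ grows from $0$ to $\frac12$ with $c$. The
root $\sqrt\Theta$ that is positive on $(0,\ell)$ is meromorphic in
$0<\Re s<2\ell$. It is odd about $\ell$, changes sign under $s\mapsto s+i$,
and maps $\Pi$ into the upper half-plane. The substitution
$x=\sqrt\Theta\,\xi$ turns \eqref{eq} into
\begin{equation}\label{xi}
\xi(s+i)+\xi(s-i)=-q(\Theta\xi^2)\,\xi(s).
\end{equation}
Class II consists of the triples $(\xi,\ell,c)$, with $\xi$ real, even about
$0$ and odd about $\ell$, such that
\begin{equation}\label{II}
\xi=-\mathcal K\big[q(\Theta\xi^2)\xi\big],\qquad \xi(\ell+i)=0 .
\end{equation}
The value $\xi(\ell+i)$ is computed from the right side of the first
equation. It is purely imaginary, so the second equation is one real
condition. By induction over horizontal strips, $\xi$ is entire and
vanishes on $\ell+i\Z$. So $w=\Theta\xi^2$ is entire.

A profile of type II belongs to class II, with $0<c<c_*$, by Lemma
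\ref{types}. A critical profile belongs both to the class of its type and
to class II, with $c=c_*$ in type I and $c=0$ in type III. In all these
cases $w$ and $\Theta$ have the same zeros on $[0,i]$, with the same
multiplicities, so
\begin{equation}\label{xipos}
\xi>0\ \text{ on }[0,i],\qquad r=-\xi(s-i)/\xi(s).
\end{equation}

\begin{prop}\label{def}
Let a profile belong to one of the three classes. The nearby solutions in
this class form a family that is analytically parametrized by $(a,E)$. If
the profile is noncritical, they are noncritical profiles of the same type,
and for fixed $a$,
\begin{equation}\label{dt}
\frac{dt}{dE}=\frac{2\ell}\pi,\qquad F'(t)=E,\qquad F''(t)=\frac\pi{2\ell}.
\end{equation}
\end{prop}

\begin{proof}
Use the variable $s/\ell$, and work in the real Banach space of bounded
holomorphic functions on a thin horizontal strip with the required
symmetries. The operator $\mathcal K$ is compact and analytic in $\ell$.
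The map $\xi\mapsto\Theta\xi^2$ is analytic, because $\xi(\ell)=0$. For fixed
$a$, each class is therefore the zero set of an analytic Fredholm map of
index one. The additional unknown is $\ell$; in class II there are two
additional unknowns and one additional equation.

Take an element of the kernel of the derivative, and denote by a dot the
corresponding variations at fixed $s$. They continue analytically in the
same way as the solutions. Both $\dot x$ and $x'$ solve
$u(s+i)+u(s-i)=V''(x)u$, so the Casoratian $W$ in \eqref{dE} has period $i$.
The function $\chi=\dot x/x'=\dot w/w'$ is odd and meromorphic, and
\begin{equation}\label{chi}
\chi(s+2\ell)=\chi(s)-2\dot\ell,\qquad
W=z_0'z_1'\,[\chi(s-i)-\chi(s)]=\tfrac12(\dot r\,w'-r'\dot w).
\end{equation}
It follows that $W$ has period $2\ell$ as well. It has no poles; on the
imaginary axis in class II this follows from \eqref{xipos} and the last
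expression in \eqref{chi}. Hence $W$ is constant. By \eqref{dE} and
\eqref{real},
\begin{equation}\label{string}
\dot E=iW=\dot y\,x'-y'\dot x .
\end{equation}

Suppose that $\dot E=0$. Then $\chi$ has period $i$, and
$\chi=\dot z_0/z_0'=\dot z_1/z_1'=\dot r/r'$. By Lemma \ref{count}, $\chi$ has
no poles in $\overline\Pi$, except possibly at the zeros of $\Theta$ in class
II. At $i\sigma_0$, however, $\dot r$ is holomorphic, and $r'\ne0$ by
Proposition \ref{pos}(b),(c). By symmetry $\chi$ is entire. So $\chi'$ is an
entire elliptic function, and $\chi$ is linear. Being odd and $i$-periodic,
it vanishes. Thus $\dot x=0$ and $\dot\ell=0$, and in class II the equation
$\dot w(i\sigma_0)=0$ gives $\dot c=0$.

We have shown that $\dot E$ is injective on the kernel. The kernel is
therefore one-dimensional, and the derivative is onto. The analytic
implicit function theorem gives the first claim.

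Let the profile be noncritical. For nearby solutions $x>0$ on $(0,\ell]$.
Also $y>0$ on $(0,\ell)$, since the zeros of $y$ at the ends are simple and
forced by symmetry. On the left side $\Im x\ge0$ persists, by \eqref{xipos}
in class II, and because $x(s)/s>0$ on $[0,i]$ in class III. The maximum
principle gives (P2), and (P3) is clear. Differentiate \eqref{t} and
integrate by parts. Since $y\dot x=0$ at both ends, \eqref{string} gives
$\dot t=2\ell\dot E/\pi$. The rest of \eqref{dt} follows from Theorem
\ref{min}.
\end{proof}

\begin{prop}\label{crit}
A critical profile lies in a continuous family of profiles, defined for all
nearby $(a,E)$. The critical members form an analytic curve $E=E_*(a)$.
When $E$ increases through $E_*$, the type changes from I to II if
$s_*=i/2$, and from II to III if $s_*=0$. The function $\ell(E)$ continues
analytically through $E_*$ from either side, and $d\ell/dE$ has a negative
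jump at $E_*$.
\end{prop}

\begin{proof}
Proposition \ref{def} gives two analytic families, one in the class of the
given type and one in class II. The last paragraph of its proof shows that
their members are profiles under the conditions
\[
x(i/2)\ge0\ \text{ (class I)},\qquad 0\le c\le c_*\ \text{ (class II)},
\qquad y(0)\ge0\ \text{ (class III)}.
\]
Only the neighborhood of the corner $i$ for $s_*=0$ needs comment. In class
III we use $y''(0)>0$ and the simplicity of the zero of $x$ at $i$. In class
II we use $y=-\sqrt\Theta\,\Im\xi(s+i)$, where the last factor is odd and has
a simple zero at $0$.

Differentiate with respect to $E$, so that $W=-i$. In class I, evaluation of
$W$ at $i/2$ gives $\dot\alpha(\frac12)=1/(2\alpha'(\frac12))<0$. In class
III, evaluation at $0$ gives $\dot y(0)=1/x'(0)>0$. In class II we have
$w'(s_*)=0$, and \eqref{chi} gives
\begin{equation}\label{wdot}
\dot w(s_*)=-\frac2{ir'(s_*)}<0 .
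\end{equation}
Here $w(s_*)$ is a positive multiple of $c-c_*$ if $s_*=i/2$, and of $c$ if
$s_*=0$. So in each family the conditions above describe one side of an
analytic curve. The curve of class I or III consists of critical profiles,
which also lie in class II. By local uniqueness the two curves coincide.
The signs just found show that the two families lie on opposite sides, in
the stated order.

Let $\delta$ be the function $\chi$ of class II minus that of the other
class, and let $\delta_\ell$ be the corresponding difference of the values
of $\dot\ell$. Both families have the same $W$, so $\delta$ has period $i$,
and $\delta(s+2\ell)=\delta(s)-2\delta_\ell$. By Lemma \ref{count}, as before,
its only pole modulo periods is $s_*$. In classes I and III we have
$\dot w(s_*)=0$. So the pole is simple, with residue $\dot w(s_*)/w''(s_*)$,
where $\dot w(s_*)$ is given by \eqref{wdot}. Integration around a period
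rectangle gives
\[
\delta_\ell=-\pi\,\dot w(s_*)/w''(s_*).
\]
Now $w''(s_*)=2x'(s_*)^2$ is negative for $s_*=i/2$ and positive for
$s_*=0$. In both cases $d\ell/dE$ is smaller on the side $E>E_*$.
\end{proof}

\section{Existence of Profiles and the Two Third Order Transitions}\label{s6}

\begin{lem}\label{bound}
Consider profiles with $a$ in a compact subset of $(-\infty,2)$ and $E$
bounded above. Then $w$ is uniformly bounded in every horizontal strip.
\end{lem}

\begin{proof}
By \eqref{Eb}, $b$ is bounded. Then $\Re x$ is bounded on the bottom of
$\Pi$, and on the top by \eqref{real}. It is monotone on the vertical sides.
So $|\Re x|\le C$ in $\Pi$. Consequently $w$ omits the ray $(C^2,\infty)$ in
$|\Im s|<1$, and it is bounded on $\R$. Montel's theorem, applied to the
real translates of $w$, bounds $w$ on $|\Im s|\le\frac12$. Equation
\eqref{eq} extends the bound to each line $\Im s\in\frac12+\Z$. The maximum
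principle for the periodic function $w$ completes the proof.
\end{proof}

The next proposition describes long periods. It is proved in the Appendix.

\begin{prop}\label{plateau}
Let $(x_j,\ell_j)$ be profiles with parameters $a_j\to a<2$ and energies
bounded above. Let $s_j\to\infty$ and $\ell_j-s_j\to\infty$. Then $a\ge-2$ and
$x_j(s_j)\to0$. If $a=2\cos\kappa$, $0<\kappa\le\pi$, then
$x_j(s_j+s)/x_j(s_j)\to e^{\kappa s}$ locally uniformly in $\C$.
\end{prop}

\begin{cor}\label{decay}
Consider a sequence of profiles with parameters tending to $a<2$, energies
bounded above, and $\ell\to\infty$. Then $a\ge-2$, and along the sequence
\begin{equation}\label{dec}
x(s)\le Ce^{-\frac56\kappa(\ell-s)}\quad(0\le s\le\ell),\qquad
|E|\le Ce^{-\frac56\kappa\ell}.
\end{equation}
\end{cor}

\begin{proof}
By Proposition \ref{plateau} there is $M$ such that
$\frac56\kappa\le x'/x\le2\kappa$ on $[M,\ell-M]$ for all but finitely many
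members. This gives the first bound, since $x$ is increasing and bounded.
The same proposition and \eqref{E} with $s=\ell/2$ give
$|E|\le Cx(\ell/2)^2$.
\end{proof}

\begin{prop}\label{exist}
There is a profile for every $(a,E)$ in the domain
\[
\mathcal D=\{a<2,\ E>E_0(a)\}\setminus\{a\ge-2,\ E=0\}.
\]
For each $a$ there are noncritical profiles of type I with $E\to E_0$ and
$t\to0$.
\end{prop}

\begin{proof}
Linearize the equation of class I at the constant solution $x_0$. The mode
$\cos(\pi ks/\ell)$ has the eigenvalue $1-V''(x_0)/(2\cosh(\pi k/\ell))$, and
$V''(x_0)>2$. When $2\cosh(\pi/\ell)=V''(x_0)$, the simple eigenvalue with
$k=1$ crosses zero with nonzero speed. The Crandall--Rabinowitz theorem on
bifurcation from a simple eigenvalue \cite{CR} gives solutions
\[
x=x_0-\epsilon\cos(\pi s/\ell)+O(\epsilon^2),
\]
with an error that is uniform in horizontal strips. For small $\epsilon>0$ we
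have $y>0$ on $(0,\ell)$, so these are profiles. This proves the second
claim.

The set of $(a,E)\in\mathcal D$ that carry a profile is thus nonempty. It is
open by Propositions \ref{def} and \ref{crit}. To see that it is closed,
take profiles whose parameters converge in $\mathcal D$. By Corollary
\ref{decay}, $\ell$ is bounded. By Lemma \ref{bound} we may assume that
$\ell$ and $w$ converge. If the limit of $w$ were constant, then $x$ would
tend to a zero of $U'$ that is at least $x_0$, hence to $x_0$, and
$E\to E_0$. This is excluded. So the limit is not constant, and in
particular $\lim\ell>0$. Equation \eqref{eq} and (P1) pass to the limit, and
(P2) does so by the open mapping theorem. Condition (P3) passes to the limit
because $\Re x(s+i/2)=X(s+i/2)>0$ for $0<s<\ell$. Since $\mathcal D$ is
connected, the proof is complete.
\end{proof}

Fix $a$. By \eqref{dt}, $F$ is strictly convex near the mass of a
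noncritical profile. So the energy of such a profile determines its mass,
and then, by Theorem \ref{min}, its flow and its type. Together with
Propositions \ref{def} and \ref{crit} this has the following consequence.

\medskip
$(*)$ {\it On each interval of values of $E$ in $\mathcal D$, the mass is a
continuous increasing function of $E$. The type is locally constant, except
at isolated critical energies, where it increases by one.}
\medskip

Also $t\to0$ as $E\to E_0$, and $t\to\infty$ as $E\to\infty$, because the
convex function $F$ is finite.

\begin{theo}\label{weak}
Let $a<-2$. There are numbers $0<t_1<t_2$, analytic in $a$, with the
following properties.
\begin{enumerate}
\item[(a)] $F\in C^2(0,\infty)$. On each of the intervals $(0,t_1)$,
$(t_1,t_2)$, $(t_2,\infty)$ the function $F$ is analytic, and it continues
analytically through the end-points $t_1$, $t_2$. At both points $F'''$ has a
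positive jump.
\item[(b)] The support of $\mu_t$ consists of two intervals for $t<t_2$ and
of one interval for $t\ge t_2$. The density vanishes like a square root at
the end-points. It is positive in the interior, except that
$\rho_{t_2}(X)\sim cX^2$ as $X\to0$, with $c>0$.
\end{enumerate}
\end{theo}

\begin{proof}
Write $a=-2\cosh\nu$, $\nu>0$. For a profile in class II, multiply \eqref{xi}
by $\cos(\pi s/2\ell)$ and integrate over a period. The product of $\xi$ with
this cosine is nonnegative, and $-q(w)<2\cosh\nu$ where $w>0$. Hence
$\cosh(\pi/2\ell)<\cosh\nu$, that is,
\begin{equation}\label{ell}
\ell>\frac\pi{2\nu}.
\end{equation}
Profiles exist for all $E>E_0$. The type is I near $E_0$, and it is not I for
$E>0$. If it were II for all large $E$, then \eqref{dt} and \eqref{ell} would
give $F''<\nu$ for large $t$, contrary to Proposition \ref{var}. By $(*)$
there are exactly two critical energies $E_1<E_2$. Let $t_1,t_2$ be the
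corresponding masses. Part (a) follows from Proposition \ref{crit},
\eqref{dt} and the formula
\[
F'''=-\frac{\pi^2}{4\ell^3}\,\frac{d\ell}{dE}.
\]
The measure $\mu_t$ is the measure of the profile, by Theorem \ref{min} for
$t\ne t_1,t_2$, and by continuity at $t_1,t_2$. Part (b) now follows from
Proposition \ref{pos}.
\end{proof}

{\it Remark.} The number of cuts does not change at $t_1$. At this point the
two components of the support of the minimizing flow touch at
$(X,\tau)=(0,\frac12)$, midway between two sites of the chain.

\section{The Logarithmic Singularity}\label{s7}

Profiles of types I and III are entire and periodic. For them \eqref{eq} can
be written as
\begin{equation}\label{conv}
x=K*p,\qquad p(s)=V_1'(x(s)),\qquad
K(s)=\frac{\sinh\theta s}{2\sin\theta\,\sinh\pi s},
\end{equation}
since $K$ has the Fourier transform $(2\cosh k-a)^{-1}$. Here
$\theta=\pi-\kappa$ if $a=2\cos\kappa$, and $\theta=i\nu$ if $a=-2\cosh\nu$.
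For $a=-2$ the kernel is $s/(2\sinh\pi s)$. Continuation to $\Im s=1$ gives
\begin{equation}\label{y}
y(s)={\rm p.v.}\int_{\R}\frac{\cosh\theta(s'-s)}{2\sinh\pi(s'-s)}\,p(s')\,ds'.
\end{equation}

\begin{lem}\label{stress}
With the upper sign in type I and the lower sign in type III,
\begin{equation}\label{EK}
E=V_1(x(0))\pm\int_0^\infty\!\!\int_0^\infty K'(s+s')\,p(s)\,p(s')\,ds\,ds'.
\end{equation}
\end{lem}

\begin{proof}
The right side is the value at $s=0$ of
\[
V_1(x(s))+\iint_{s'<s<s''}K'(s''-s')\,p(s')\,p(s'')\,ds'\,ds''.
\]
The derivative of this function is $p\,x'-p\,(K'*p)=0$. It remains to compare
its mean over a period with the mean of \eqref{E}, which is constant for all
real $s$ by analyticity. Write $x=\sum_kx_ke^{iks}$. We have
$\int_0^\infty uK'(u)\cos ku\,du=-\frac12(k\widehat K)'$ and
$f=\sum_kx_k(e^k-1)e^{iks}$. Both means are then equal to the mean of $V(x)$
plus $\sum_k|x_k|^2(k\sinh k-\cosh k)$.
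\end{proof}

In the situation of Corollary \ref{decay}, since $V_1'(x)=O(x^3)$,
\begin{equation}\label{p}
|p(s)|\le Ce^{-\frac52\kappa\operatorname{dist}(s,\,\ell+2\ell\Z)},\qquad
V_1(x(0))=O(e^{-3\kappa\ell}).
\end{equation}
Moreover $p>0$ on $(0,2\ell)$. Since $b>x_0$, Lemma \ref{bound} shows that $p$
is bounded below on an interval of fixed length around $\ell$. Therefore
\begin{equation}\label{A}
A:=\int_0^\infty e^{-\kappa(s-\ell)}p(s)\,ds\asymp1 ,
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants.

\begin{theo}\label{strong}
Let $a=2\cos\kappa$, $0<\kappa\le\pi$. There is $t_c>0$ such that $F$ is
analytic on $(0,t_c)$ and on $(t_c,\infty)$. The support of $\mu_t$ consists
of two intervals for $t<t_c$ and of one interval for $t>t_c$. We have
$F'(t_c)=0$ and
\begin{equation}\label{log}
F''(t)\sim\frac{\pi\kappa}{\ln(1/|t-t_c|)},\qquad t\to t_c .
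\end{equation}
As $X\to0$,
\begin{equation}\label{rho}
\rho_{t_c}(X)\sim\frac{\sin\kappa}\pi\,|X|\quad\text{if }a>-2,\qquad
\rho_{t_c}(X)\sim\frac{|X|}{\ln(1/|X|)}\quad\text{if }a=-2 .
\end{equation}
\end{theo}

\begin{proof}
By Proposition \ref{pos}(d), all profiles are noncritical and have type I or
III. By $(*)$ the type is I for $E_0<E<0$, and by Theorem \ref{min} it is III
for $E>0$. There is no profile with $E=0$, since the type would be constant
near it.

Take profiles with energies $E<0<\tilde E$. By \eqref{calib} and convexity,
\[
\frac{\pi^2}6\iint|\tilde\rho-\rho|^3\le F(\tilde t)-F(t)-E(\tilde t-t)
\le(\tilde E-E)(\tilde t-t).
\]
As $E,\tilde E\to0$ the supports stay bounded, so $\tilde t-t\to0$. Let $t_c$
be the common limit of the masses. Every $t\ne t_c$ is then the mass of a
profile. This proves the statements preceding \eqref{log}.

Let $E\to0$ from either side. Then $\ell\to\infty$, for otherwise the
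compactness argument of Proposition \ref{exist} would give a profile with
$E=0$. As $u\to\infty$, $-K'(u)$ is asymptotic to a positive multiple of
$e^{-\kappa u}$ if $\kappa<\pi$, and of $ue^{-\pi u}$ if $\kappa=\pi$. So
$K'(2\ell+v)/K'(2\ell)$ tends to $e^{-\kappa v}$ locally uniformly, and it is
$O((1+|v|)e^{-\kappa v})$ for $v\ge-2\ell$. From \eqref{EK}--\eqref{A} we get
\[
E=\pm K'(2\ell)\,(A^2+o(1)),\qquad\text{hence}\qquad
\ln(1/|E|)\sim2\kappa\ell .
\]
By \eqref{dt}, $t-t_c\sim(\pi\kappa)^{-1}E\ln(1/|E|)$. Therefore
$\ln(1/|t-t_c|)\sim2\kappa\ell$, and $F''=\pi/2\ell$ gives \eqref{log}.

Along a subsequence, $x(\ell-u)$, $y(\ell-u)$ and $p(\ell-u)$ converge locally
uniformly to analytic functions $\mathsf x(u)$, $\mathsf y(u)$, $\mathsf p(u)$.
The function $\mathsf x$ is even and decreases strictly to $0$ on
$[0,\infty)$. By the continuity of $\mu_t$,
$\rho_{t_c}(\mathsf x(u))=\mathsf y(u)/\pi$ for $u\ge0$. By the proof of
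Corollary \ref{decay}, $\mathsf p$ and $\mathsf p'$ are
$O(e^{-\frac52\kappa|u|})$. Formulas \eqref{conv} and \eqref{y} pass to the
limit. With $\mathsf A=\int e^{\kappa u}\mathsf p(u)\,du>0$ they give, as
$u\to\infty$,
\begin{align*}
\mathsf x(u)&\sim\frac{\mathsf A\,e^{-\kappa u}}{2\sin\kappa},&
\mathsf y(u)&\sim\frac{\mathsf A}2\,e^{-\kappa u}&&\text{if }\kappa<\pi,\\
\mathsf x(u)&\sim\mathsf A\,u\,e^{-\pi u},&
\mathsf y(u)&\sim\mathsf A\,e^{-\pi u}&&\text{if }\kappa=\pi .
\end{align*}
Elimination of $u$ yields \eqref{rho}.
\end{proof}

\section{The Essential Singularity at the Kosterlitz--Thouless Point}\label{s8}

\begin{theo}\label{KT}
Let $a=-2\cosh\nu$. As $\nu\downarrow0$, the points $t_1$ and $t_2$ tend to
$t_c(-2)$, and
\[
t_2-t_1\asymp\nu^{-1}e^{-\pi^2/\nu}.
\]
\end{theo}

\begin{proof}
By \eqref{ell}, $\ell\to\infty$ uniformly for the profiles with
$E_1\le E\le E_2$. We know that $E_1\le0$. If $E_2\ge1$ along a sequence
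$\nu\to0$, the profiles with $E=1$ would contradict \eqref{dec}. So $E_2<1$
for small $\nu$, and \eqref{dec} holds with $\kappa=\pi$, uniformly for
$E_1\le E\le E_2$. In particular $E_1,E_2\to0$. The convex function $F$
depends continuously on $a$, and for $a=-2$ its derivative vanishes only at
$t_c$. Hence $t_1,t_2\to t_c(-2)$.

Consider one of the two critical profiles. By \eqref{p} and \eqref{A} with
$\kappa=\pi$,
\[
B:=\int_0^\infty e^{(-\pi+i\nu)s}p(s)\,ds=e^{(-\pi+i\nu)\ell}\,(A+O(\nu)).
\]
By \eqref{conv} and \eqref{y}, the conditions $x(i/2)=0$ and $y(0)=0$ read,
respectively,
\[
\int_0^\infty\frac{\cos\nu s}{\cosh\pi s}\,p(s)\,ds=0,\qquad
\int_0^\infty\frac{\cos\nu s}{\sinh\pi s}\,p(s)\,ds=0 .
\]
Replace the denominators by $e^{\pi s}/2$. The error is estimated by
\eqref{p}; in the second integral we also use $p(s)\le Cs\,x(1)^2$ on $[0,1]$.
In both cases
\begin{equation}\label{ReB}
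\Re B=O(e^{-3\pi\ell/2}).
\end{equation}
It follows that $\cos\nu\ell=O(\nu)$. Thus either $\nu\ell=\pi/2+O(\nu)$, or
$\nu\ell\ge3\pi/2-O(\nu)$.

Suppose the second case occurs along a sequence, and put $u=5\pi/(4\nu)$.
Then $\ell-u\to\infty$. We have $|K(v)|\le C\nu^{-1}e^{-\pi|v|}$, and
$\nu e^{\pi u}K(u+v)\to e^{-\pi v}\sin(5\pi/4)$ locally uniformly in $v$. By
\eqref{conv} and \eqref{p},
\[
\nu e^{\pi u}\,x(\ell-u)=A\sin(5\pi/4)+o(1)<0,
\]
contrary to (P2). Hence $\ell=\pi/(2\nu)+O(1)$ and
$|B|^2\asymp e^{-\pi^2/\nu}$.

Uniformly for $u\ge0$ and small $\nu$,
\[
K'(u)=\frac{\Im\big[(-\pi+i\nu)e^{(-\pi+i\nu)u}\big]}{\sinh\nu}
+O\big((1+u)e^{-3\pi u}\big).
\]
Insert this into \eqref{EK}. By \eqref{p} and \eqref{ReB},
\[
E=\pm\frac{\Im[(-\pi+i\nu)B^2]}{\sinh\nu}+O(e^{-3\pi\ell})
=\mp|B|^2(1+o(1)).
\]
So $-E_1\asymp E_2\asymp e^{-\pi^2/\nu}$. Finally,
$t_2-t_1=\frac2\pi\int_{E_1}^{E_2}\ell\,dE$, and on this interval
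$\pi/(2\nu)<\ell\le C\ln(1/|E|)$ by \eqref{ell} and \eqref{dec}. Both bounds
give the order $\nu^{-1}e^{-\pi^2/\nu}$.
\end{proof}

\appendix

\section{The Proof of Proposition \ref{plateau}}

We pass to subsequences freely. By Lemma \ref{bound} the functions
$x_j(s_j+\cdot)$ form a normal family.

{\it Step 1.} Assume first that they converge to a constant $x_*$. By
\eqref{eq}, $x_*$ is $0$ or $x_0$. Put $c=V''(x_*)$, so that $c=a<2$ or $c>2$,
respectively. Let
\[
u_j(s)=\frac{x_j(s_j+s)-x_j(s_j)}{x_j'(s_j)} .
\]
On rectangles that exhaust the strip $|\Im s|<1$ we have
$\Im u_j\cdot\Im s\ge0$. A holomorphic function on the unit disc with this
sign property, normalized by $u(0)=0$ and $u'(0)=1$, is called typically real.
It satisfies $|u(z)|\le|z|/(1-|z|)^2$ \cite[Section 2.8]{Dur}. Mapping a fixed
rectangle onto the disc and using Cauchy's estimate, we get
\[
|u_j'(s)|\le C_M(1-|\Im s|)^{-3},\qquad |\Re s|\le M,\quad|\Im s|<1 .
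\]
The equation $u_j'(s+i)+u_j'(s-i)=V''(x_j(s_j+s))\,u_j'(s)$ then gives
$|u_j'|\le C\operatorname{dist}(\Im s,\Z)^{-3}$ on every compact set. So the
subharmonic functions $\ln^+|u_j'|$ are locally bounded in $L^1$, hence locally
bounded. We may assume that $u_j\to u$, where $u$ is entire.

The limit is typically real in the whole strip, which $\tanh(\pi s/4)$ maps onto
the disc. This gives $|u(s)|\le Ce^{\pi|\Re s|}(1-|\Im s|)^{-2}$. The preceding
argument, applied to translates, shows that $v=u'$ is $O(e^{\pi|\Re s|})$ in every
horizontal strip. Also
\[
v(s+i)+v(s-i)=c\,v(s),\qquad v\ge0\ \text{on }\R,\qquad v(0)=1 .
\]

{\it Step 2.} Let $c=2\cos\lambda\ne-2$, with $\lambda\in\C$. The functions
$e^{\mp\lambda s}[v(s+i)-e^{\mp i\lambda}v(s)]$ have period $i$, so they are
Laurent series in $e^{2\pi s}$. By the growth bound, $v$ is a linear combination
of exponentials $e^{\omega s}$ with $2\cos\omega=c$ and $|\Re\omega|\le\pi$. If
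$|c|>2$, none of these exponents is real, and $v$ changes sign on $\R$. This is
impossible. We conclude that $x_*=0$ and $a\ge-2$. For $a>-2$,
\begin{equation}\label{v}
v=Ae^{\kappa s}+Be^{-\kappa s},\qquad A,B\ge0,\quad A+B=1 .
\end{equation}
If $a=-2$, then $v_1=v(s+i)+v(s)$ and $v-isv_1$ change sign under $s\mapsto s+i$.
So $v=(A+A's)e^{\pi s}+(B+B's)e^{-\pi s}$. Positivity of $v$ gives
$A'\ge0\ge B'$, while for real $s$,
\[
0\le\pi\Im u(s+i)=-A'e^{\pi s}+B'e^{-\pi s}.
\]
Hence $A'=B'=0$, and \eqref{v} holds in this case too.

Equation \eqref{eq} at $s_j$ reads
\[
\big(q(x_j(s_j)^2)-2\big)\frac{x_j(s_j)}{x_j'(s_j)}=u_j(i)+u_j(-i),
\]
and the right side tends to $(a-2)(A-B)/\kappa$. Therefore
\[
\frac{x_j(s_j+s)}{x_j'(s_j)}\to\frac{Ae^{\kappa s}-Be^{-\kappa s}}\kappa .
\]
The limit is nonnegative on $\R$, so $B=0$. This proves the proposition under the
assumption of Step 1.

{\it Step 3.} In general, $x_j$ is increasing and bounded on $[0,\ell_j]$. So there
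are points $s_j'$ with $s_j'-s_j\to\infty$, $\ell_j-s_j'\to\infty$ and
$x_j(s_j'+1)-x_j(s_j')\to0$. Every limit of $x_j(s_j'+\cdot)$ is constant on
$[0,1]$, hence constant. By Steps 1 and 2 it is zero. By monotonicity
$x_j(s_j+\cdot)\to0$, so the assumption of Step 1 always holds. \qed

\end{document}
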